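\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Homology of iterated loop spaces]{A Decomposition Theorem for the $RO(\Z/2)$-graded Homology of Iterated Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $RO(\Z/2)$-graded mod 2 homology of the free equivariant infinite loop space on an arbitrary finite $\Z/2$-connected complex $X$ is computed, torsion included. The same is done for $\Omega^V\Sigma^VX$ when $V$ contains a trivial line and more than $\dim X$ sign lines. The answer is determined by the homology of $X$, but it is not a functor of that homology.
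\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Without a group action, the mod 2 homology of $\Omega^d\Sigma^dX$ is known for every connected $X$, by work of Kudo and Araki, Browder, and F.~Cohen \cite{Cohen}. No further hypothesis on $X$ is needed, because the ground ring is a field. For $G=\Z/2$ the ground ring is the $RO(G)$-graded homology of a point, and the homology of a finite $G$-complex usually has torsion.

J.~P.~May \cite{JPMay} has conjectured that Cohen's theorem has an equivariant analogue, describing the homology of $\Omega^V\Sigma^VX$ as a functor of the homology of $X$, and he records that this is open even for $\Z/2$. Hill \cite{Hill} treats the sign representation. Behrens and Wilson \cite{BW} compute the case where $V$ is the regular representation and $X=S^1$. Wilson \cite{Wilson} gives stable power operations and the quadratic construction on certain spheres, and Dugger and Hazel \cite{DH} treat ordered configuration spaces. The purpose here is to make the computation with no freeness assumption on the homology of $X$.

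\begin{thm*}
Let $X$ be a finite based $G$-CW complex with $X$ and $X^G$ connected. Let $V$ be a complete universe, or a representation with at least one trivial line and more than $\dim X$ sign lines. Then $H\underline{\F}_2\wedge(\Omega^V\Sigma^VX)_+$ is the tensor product of the explicit modules listed in Theorems \ref{thm:main} and \ref{thm:infinite}. In particular, every free summand and every torsion summand of $H_{*,*}(\Omega^V\Sigma^VX;\underline{\F}_2)$ is determined, with its degree, by $H_{*,*}(X;\underline{\F}_2)$.
\end{thm*}

Proposition \ref{prop:functor} shows that this dependence cannot be made natural, so the conjecture is false when read literally. It is true for isomorphism types, for all $V$. Explicit formulas for representations with too few sign lines are not obtained here.

The method comes from Kronholm's freeness theorem \cite{Kronholm}, whose proof was completed by Hogle and May \cite{HM}. There the forgetful long exact sequence excludes differentials into the top cone, and the remaining differentials only shift generators. Lemma \ref{lem:shift} turns this into a test. A nonequivariant equivalence can fail to be an equivalence only by such a shift, and a bound on the Betti numbers of the fixed set rules the shift out. A related test, which needs a basis for the homology of the fixed set, is used in \cite{BW}. Two other ideas are borrowed. The fixed sets are counted as in B\"odigheimer, Cohen and Taylor \cite{BCT}, and the treatment of torsion imitates the splitting of looped Moore spaces by Cohen, Moore and Neisendorfer \cite{CMN}.

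Section \ref{sec:prelim} fixes notation and proves the test. Section \ref{sec:main} proves the decomposition theorem, whose main step is Theorem \ref{thm:antipodal}. Section \ref{sec:examples} treats infinite loop spaces and naturality.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=\Z/2$, $\sigma=\R^{1,1}$ is the sign representation, and $H=H\underline{\F}_2$. A \textbf{module} is an $H$-module in genuine $G$-spectra, and $\otimes$ is the smash product over $H$. The unit sphere and the projective space of $U$ are $S(U)$ and $\bP(U)$.

A class in $\pi_{p,q}$ has \textbf{degree} $(p;f)$, where $p$ is its dimension and $f=p-q$ is its \textbf{fixed dimension}. The ring $\pi_{*,*}H$ consists of a top cone $\F_2[\rho,\tau]$ and a bottom cone which is torsion for both $\rho$ and $\tau$. Here $\rho$ has degree $(-1;0)$ and $\tau$ has degree $(0;1)$. The forgetful map sends $\rho$ to $0$ and $\tau$ to $1$.

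The \textbf{spherical} modules and the \textbf{antipodal} modules of \textbf{length} $n\geq1$ are
\[M(p;f)=H\wedge S^{p,p-f},\qquad A_n(p)=H\wedge\Sigma^pS(n\sigma)_+.\]
The homotopy of $M(p;f)$ is free of rank one. That of $A_n(p)$ is $\F_2[\tau^{\pm1},\rho]/(\rho^n)$, on a generator of dimension $p+n-1$. For every $f$ there is a cofiber sequence
\begin{equation}\label{eq:cof}
M(p-1;f-1)\xrightarrow{\rho^n}M(p+n-1;f-1)\to A_n(p)\to M(p;f).
\end{equation}
Degrees add under products of spherical modules, and for $n\leq n'$,
\begin{equation}\label{eq:tensor}
\begin{aligned}
M(p;f)\otimes A_n(p')&\simeq A_n(p+p'),\\
A_n(p)\otimes A_{n'}(p')&\simeq A_n(p+p')\oplus A_n(p+p'+n'-1).
\end{aligned}
\end{equation}
A module is \textbf{geometric} if it is equivalent to $H\wedge T$ for a finite $G$-spectrum $T$.

\begin{thm}[C.~May \cite{CMay}; see also \cite{DHM}]\label{thm:structure}
A geometric module is a finite sum of spherical and antipodal modules. The summands are determined by its homotopy as a $\pi_{*,*}H$-module.
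\end{thm}

For geometric $Y=H\wedge T$, the \textbf{fixed series} $P(Y)$ is the sum of $z^f$ over the spherical summands $M(p;f)$. Inverting $\rho$ shows that it is the mod 2 Poincar\'e polynomial of the geometric fixed points of $T$. Inequalities between series are coefficientwise.

\begin{lem}[No Shifting]\label{lem:shift}
Let $\varphi\colon Y\to Y'$ be a map of geometric modules which is an underlying equivalence. If $P(Y)\leq P(Y')$ or $P(Y')\leq P(Y)$, then $\varphi$ is an equivalence.
\end{lem}

\begin{proof}
Let $C$ be the cofiber. By the forgetful long exact sequence, $\rho$ acts invertibly on $\pi_{*,*}C$. After inverting $\tau$, the homotopy of a geometric module vanishes in large dimensions, and hence so does that of $C$. Since $\rho$ changes dimension, $\pi_{*,*}C[\tau^{-1}]=0$.

Thus $\varphi[\rho^{-1}]$ induces a map of free $\F_2[\tau,\rho^{\pm1}]$-modules which becomes invertible when $\tau$ is inverted. The two ranks agree, so the inequality forces $P(Y)=P(Y')$. The determinant is homogeneous, so it is a unit times $\tau^e$. Here $e$ is the sum of the fixed dimensions of the generators of the source, minus the same sum for the target. Therefore $e=0$, and $\pi_{*,*}C=\pi_{*,*}C[\rho^{-1}]=0$.
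\end{proof}

Most modules below are graded by a \textbf{weight} and are geometric in each weight. The series $P$ then records weight in a second variable $s$, and the lemma is applied weight by weight.

Let $\Conf_k(V)$ be the space of ordered configurations of $k$ points of $V$, and put
\[D_k^V(Y)=\Conf_k(V)_+\wedge_{\Sigma_k}Y^{\otimes k},\qquad E_V(Y)=\bigoplus_{k\geq0}D_k^V(Y).\]
These are formed using the norms in $H$-modules \cite{HHR,BH}. They are homotopy invariant, and they commute with $H\wedge-$ and with passage to the associated graded of a filtered module. The module $E_V(Y)$ is the free algebra on $Y$ over the little $V$-disks operad.

Let $C_VX$ be the free algebra on a based $G$-space $X$. The basepoint splits $H\wedge X$ off $H\wedge X_+$, and this splitting extends to a natural algebra map
\begin{equation}\label{eq:snaith}
E_V(H\wedge X)\xrightarrow{\ \simeq\ }H\wedge(C_VX)_+.
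\end{equation}
It is an equivalence because it is the identity on the quotients of the filtration by number of points. When $X$ and $X^G$ are connected, $C_VX\simeq\Omega^V\Sigma^VX$ by the approximation theorem \cite{RS}, \cite[\S1.2]{GM}.

A \textbf{sequence} $I=(i_1\leq\dots\leq i_k)$ is always nondecreasing and has length $\ell(I)=k\geq0$. It is \textbf{in} an interval if all its entries are, so the empty sequence is in every interval. If $y$ has dimension $p$, then $Q_Iy=Q_{i_1}\cdots Q_{i_k}y$ has dimension
\[|I|_p=2^kp+i_1+2i_2+\dots+2^{k-1}i_k.\]

\begin{thm}[\cite{Cohen}]\label{thm:cohen}
Let $W_m(Y)$ be the mod 2 homology of the nonequivariant free $E_m$-algebra on a graded vector space $Y$, with $m\geq2$. Under the Browder bracket and $\xi=Q_{m-1}$, the space $Y$ generates a free restricted Lie algebra $L(Y)$. The operations $Q_i$ with $i<m-1$ are additive, and $Q_0$ is squaring. The algebra $W_m(Y)$ is polynomial on the $Q_Ix$, where $x$ runs through a basis of $L(Y)$ and $I$ is in $[1,m-2]$. Suspension lowers the index of each operation by one.
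\end{thm}

Equivalently, a basis is given by the squarefree monomials in the $Q_I\lambda$, where $\lambda$ is a basic Lie word and $I$ is in $[0,m-1]$. This form also holds for $m=1$, and for $m=0$ if $Y$ has rank one. Regarded as commutative monomials in the letters $y_c$, the basic words are determined by Witt's identity $\prod_\lambda(1-\lambda)=1-\sum_cy_c$.

\section{The Decomposition Theorem}\label{sec:main}

Fix $V=\R^a\oplus\sigma^b$ with $a,b\geq1$, and put $d=a+b$. Since $\Conf_2(V)\simeq S(V)$ has a fixed point,
\[H\wedge S(V)_+\simeq H\oplus M(d-1;a-1).\]
The two summands give an $E_V$-algebra a product and a bracket, which lift the usual ones. A Lie word in $r$ letters has as its degree the sum of their degrees plus $(r-1)(d-1;a-1)$. Write $\overline Y=M(d-1;a-1)\otimes Y$.

Let $y=(p;f)$ be a degree and let $U=\R^\alpha\oplus\sigma^\beta$ have dimension $m$. The two \textbf{lists} of $U$ are
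\[2f,\ 2f+1,\ \dots,\ 2f+\alpha-1\qquad\text{and}\qquad p,\ p+1,\ \dots,\ p+\beta-1.\]
For $m>0$, put $Q^U(y)=(2p+m-1;f')$, where $f'$ is the largest term in the two lists. Write $x\doteq x'$ if $\tau^ex=\tau^{e'}x'$ for some $e$ and $e'$.

\begin{lem}\label{lem:op}
For $0\neq U\subseteq V$ there is a natural operation $Q^U$ on the homotopy of $E_V$-algebras which takes degree $y$ to degree $Q^U(y)$ and lifts $Q_{m-1}$. It respects $\doteq$, and if $U\oplus n\sigma\subseteq V$ then
\[Q^{U\oplus n\sigma}(\rho^nx)\doteq\rho^nQ^Ux.\]
\end{lem}

\begin{proof}
Let $W$ be the virtual representation of degree $y$. Then $D_2^UM(y)$ is $H$ smashed with the Thom spectrum of $W\otimes\R[\Sigma_2]$ over $\bP(U)$. A flag in $U$ gives this spectrum one representation cell in each dimension from $2p$ to $2p+m-1$, so some suspension of it is a finite $\mathrm{Rep}(G)$-complex. By the freeness theorem \cite{Kronholm,HM}, such a complex has free cohomology. So $D_2^UM(y)$ is a sum of spherical modules, and the underlying homology shows that there is one in each of these dimensions.

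The fixed set of $\bP(U)$ is $\bP(\R^\alpha)\sqcup\bP(\sigma^\beta)$, and the fixed subbundles there have ranks $2f$ and $p$. Hence the fixed dimensions of the summands are the terms of the two lists, in some order. A power of $\tau$ times the top generator therefore has degree $Q^U(y)$. Use this class to define $Q^U$. Up to $\doteq$ it is the only lift of the fundamental class. Since $D_2^U(\tau)$ is an underlying equivalence, $Q^U$ respects $\doteq$.

The map $D_2^{U\oplus n\sigma}(\rho^n)$ is given by the zero section of $n\sigma\oplus(n\sigma\otimes\mathcal L)$ over $\bP(U\oplus n\sigma)$, where $\mathcal L$ is the tautological line bundle. The second summand has a section which vanishes transversally along $\bP(U)$. So the map is homotopic to the Pontryagin--Thom collapse onto $\Sigma^{-n\sigma}D_2^U(\Sigma^{n\sigma}M(y))$, followed by $\rho^n$ and the inclusion. The collapse preserves fundamental classes, and the formula follows.
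\end{proof}

Call $U\subseteq V$ \textbf{initial} for $y$ if its lists consist of $m$ smallest terms of the lists of $V$, counted with multiplicity. For $0\leq i<d$, define $Q_i$ to be $Q^U$ for an initial $U$ of dimension $i+1$. On degrees,
\[Q_i(p;f)=(2p+i;m_i),\]
where $m_0\leq\dots\leq m_{d-1}$ are the terms of the lists of $V$.

The next two lemmas count fixed sets. Let $c_k(m)=\sum z^{|I|_0}$, summed over $I$ in $[0,m-1]$ of length $k$. Put $t_0(U;y)=z^f$ and, for $k\geq1$,
\[t_k(U;y)=z^{2^kf}c_k(\alpha)+\sum_{j=0}^{\beta-1}z^{2^{k-1}(p+j)}c_{k-1}(m-j).\]
If $y$ has weight $w$, let $F_U(y)$ be the product of the factors $1+z^es^{2^kw}$, one for each $k\geq0$ and each term $z^e$ of $t_k(U;y)$.

\begin{lem}\label{lem:bound}
We have $P(E_UM(y))\leq F_U(y)$. If $Y$ is a sum of spherical modules, then $P(E_VY)\leq\prod_\lambda F_V(\lambda)$, where $\lambda$ runs over the basic words in the summands.
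\end{lem}

\begin{proof}
The module $E_VY$ comes from Thom spectra over spaces of configurations whose points are labelled by the summands $(p_c;f_c)$. Its geometric fixed points are Thom spectra over the manifolds of invariant configurations. A fixed point labelled $c$ adds $f_c$ to the rank of the bundle, and a free orbit labelled $c$ adds $p_c$.

The manifold $(V\setminus V^G)/G$ is a union of open cells $\R^{d-j}$, one for each $0\leq j<b$. Stratify by the number of orbits with each label in each cell. The strata are products of Euclidean configuration spaces, and an orbit in $\R^{d-j}$ adds $j$ to the codimension. By Poincar\'e duality and the long exact sequences in compactly supported cohomology, $P(E_VY)$ is at most the Poincar\'e series of
\[W_a(\text{classes of dimensions }f_c)\otimes\bigotimes_{j<b}W_{d-j}(\text{classes of dimensions }p_c+j).\]
Weights are doubled in all factors but the first. A word of degree $(p;f)$ has dimension $f$ in the first factor and dimension $p+j$ in the $j$th of the others. Now apply Theorem \ref{thm:cohen}. The same proof applies to $E_UM(y)$.
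\end{proof}

\begin{lem}\label{lem:count}
For $k\geq1$,
\begin{align}
t_k(U\oplus\R;y)-t_k(U;y)&=t_{k-1}(U\oplus\R;(2p+m;2f+\alpha)),\label{eq:r1}\\
t_k(U\oplus\sigma;y)-t_k(U;y)&=t_{k-1}(U\oplus\sigma;(2p+m;p+\beta)).\label{eq:r2}
\end{align}
If $U$ is initial for $y$, then the exponents in $t_k(U;y)$ are the fixed dimensions of the $Q_I(y)$ with $I$ in $[0,m-1]$ of length $k$.
\end{lem}

\begin{proof}
Substitute $c_k(m+1)-c_k(m)=z^{2^{k-1}m}c_{k-1}(m+1)$ in the definition. This gives \eqref{eq:r1}, and it gives \eqref{eq:r2} with $U\oplus\R$ on the right side. Comparing the two shows that $t_k(U\oplus\R;y)=t_k(U\oplus\sigma;y)$ whenever $2f+\alpha=p+\beta$. The degree $(2p+m;p+\beta)$ satisfies this condition, so \eqref{eq:r2} holds as stated.

Put $\delta=2f-p$. Then $U$ is initial for $y$ exactly when
\[\delta\leq\beta-\alpha+1\ \text{ if }\alpha>0\text{ and }\beta<b,\qquad \delta\geq\beta-\alpha-1\ \text{ if }\beta>0\text{ and }\alpha<a.\]
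The value of $\delta$ for $Q^U(y)$ is the larger of $2\delta+\alpha-\beta-1$ and $\beta-\alpha-1$, where the first is omitted if $\alpha=0$ and the second if $\beta=0$. Hence if $U$ is initial for $y$, it is also initial for $Q^U(y)=Q_{m-1}(y)$.

Removing a largest term from the lists of $U$ leaves an initial $U_0$. By \eqref{eq:r1} or \eqref{eq:r2},
\[t_k(U;y)=t_k(U_0;y)+t_{k-1}(U;Q_{m-1}(y)).\]
The last claim follows by induction on $k$ and $m$.
\end{proof}

Write $\Lambda(y)=H\oplus M(y)$. For a spherical module of weight $w$, define
\[B(M(y))=\bigotimes_{I\text{ in }[0,d-1]}\Lambda(Q_I(y)),\]
with the generator $Q_I(y)$ in weight $2^{\ell(I)}w$.

\begin{prop}\label{prop:sphere}
If $Y$ is a sum of spherical modules, then $E_VY\simeq\bigotimes_\lambda B(M(\lambda))$ and $P(E_VY)=\prod_\lambda F_V(\lambda)$.
\end{prop}

\begin{proof}
Ordered products of the classes $Q_I\lambda$ give a map to $E_VY$. It is an underlying equivalence by Theorem \ref{thm:cohen}. Its source has fixed series $\prod F_V(\lambda)$ by Lemma \ref{lem:count}. Now apply Lemmas \ref{lem:bound} and \ref{lem:shift}.
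\end{proof}

The following form of the Hilton--Milnor theorem allows the summands of a module to be treated one at a time.

\begin{lem}\label{lem:hm}
For modules $X$ and $Y$ in positive weights, geometric in each weight,
\[E_V(Y\oplus X)\simeq E_V(Y)\otimes E_V\Big(\bigoplus_{j\geq0}\overline Y^{\otimes j}\otimes X\Big).\]
\end{lem}

\begin{proof}
Iterated brackets and the product give a map from right to left. Filter each antipodal summand of $X$ and $Y$ by \eqref{eq:cof}. Passing to the associated graded reduces us to sums of spherical modules. There the map is an underlying equivalence, by Theorem \ref{thm:cohen} and Lazard elimination in $L(Y\oplus X)$. The identity $1-y-x=(1-y)(1-x/(1-y))$ shows that the basic words on the two sides have the same degrees and weights. So the fixed series agree by Proposition \ref{prop:sphere}, and Lemma \ref{lem:shift} applies.
\end{proof}

It remains to treat a single antipodal module $A=A_n(p)$, say of weight $w$. Put
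\[K(A)=H\oplus\bigoplus_{m\geq0}A_n\big(p+m(p+n-1)\big),\]
with the $m$th summand in weight $(m+1)w$. For $n\leq b$, define $B(A)=\Theta\otimes\Lambda_1\otimes\Lambda_2$, where
\begin{align*}
\Theta&=\bigotimes_{I\text{ in }[n,d-2]}K\big(A_n(|I|_p)\big),\\
\Lambda_1&=\bigotimes_{\substack{I\text{ in }[0,d-2]\\ \ell(I)\geq1,\ i_1<n}}\Lambda\big(|I|_p\,;\tfrac12(|I|_p+i_1)\big),\\
\Lambda_2&=\bigotimes_{j=b-n}^{b-1}\ \bigotimes_{I\text{ in }[0,a+j]}\Lambda\big(Q_I(y_j)\big),\qquad y_j=(2p+2n-2+a+j\,;\,p+n-1+j).
\end{align*}
The generator indexed by $I$ has weight $2^{\ell(I)}w$ in $\Theta$ and $\Lambda_1$, and weight $2^{\ell(I)+1}w$ in $\Lambda_2$. Finally, put
\[A'=\bigoplus_{j\geq0}A_n\big(2p+d-1+j(p+n+d-2)\big),\]
with the $j$th summand in weight $(j+2)w$.

\begin{thm}\label{thm:antipodal}
If $A=A_n(p)$ with $n\leq b$, then $E_V(A)\simeq B(A)\otimes E_V(A')$.
\end{thm}

\begin{proof}
We may take $w=1$. Choose $f$ with $2f-p\in\{b-a,\,b-a+1\}$, and write \eqref{eq:cof} as $u'\to v\to A\to u$. The same letters denote the generators of these spherical modules. Write
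\[V=V_0\oplus n\sigma\oplus\R,\qquad V'=V_0\oplus n\sigma,\qquad V''=V_0\oplus\R.\]
The choice of $f$ has two consequences. First, $Q^Vu$ has degree $(2p+d-1;2f+a-1)$, which is the degree of the word $[u,u]$. Second, $V''$ is initial for $v$, so that $Q_{a+j}v$ has degree $y_j$ for $b-n\leq j<b$.

Filter $A$ by $F_0=v$ and $F_1=A$. Then $E=E_V(A)$ is filtered, with $\gr E=E_V(u\oplus v)$. The \textbf{leading term} of a class in $F_rE$ is the underlying class of its image in $\gr_rE$.

There is an equivalence $S(n\sigma)_+\wedge u\simeq A$ under which $A\to u$ is the projection. Together with $v\to A$ and the diagonals of $S(n\sigma)$, it gives a filtered map
\[\gamma\colon S(n\sigma)_+\wedge\gr E\to E\]
whose associated graded is the projection.

\smallskip\noindent\emph{Step 1. Four filtered maps to $E$.}

(a) Products of the classes $Q_IQ_{a+j}v$ give a map $\Lambda_2\to F_0E$.

(b) Work in weight two, and let $\partial\colon\gr_2\to\Sigma F_1$ be the boundary map. Because of $\gamma$, the class $\partial Q^Vu$ vanishes on $S(n\sigma)_+$. Hence $\partial Q^Vu=\rho^nv'$ for some $v'$ in the homotopy of $F_1$. This gives a filtered map $A_n(2p+d-1)\to E$ with cells $Q^Vu$ and $v'$.

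To identify $v'$, use the transfer $D_2^VA\to S(V)_+\wedge A\otimes A$, which is natural and filtered. It shows that the boundary from $\gr_2$ to $\gr_1=S(V)_+\wedge v\otimes u$ is the transfer followed by $\rho^n\otimes1$. The transfer takes the fundamental class of $\bP(V)$ to that of $S(V)$. Also $\rho$ is injective on the homotopy of $\gr_1$ once $\tau$ is inverted. So the leading term of $v'$ is $[u,v]$.

Bracketing repeatedly with $v$ now gives a filtered map $A'\to E$, with leading terms $\ad_v^j\xi u$ and $\ad_v^j[u,v]$. Extend it to an algebra map $E_V(A')\to E$.

(c) Let $I$ index a factor of $\Lambda_1$. Let $x\colon M\to\gr_rE$ be the class $Q_{i_2}\cdots Q_{i_k}u$, where $r=2^{k-1}$. Put $U=(i_1+1)\sigma\subseteq n\sigma$. The $(G\times\Sigma_2)$-map $S(U)\to S(U)\times S(n\sigma)^2$ given by $e\mapsto(e,e,-e)$, followed by $\gamma\circ(1\wedge x)$ on each factor, gives
\[D_2^U(M)\to D_2^U(S(n\sigma)_+\wedge M)\to F_{2r}E.\]
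The composite to $\gr_{2r}E$ is the map induced by $x$. So the class defining $Q^U$ maps to a class with leading term $Q_Iu$. Its fixed dimension is $\dim x+i_1=\frac12(|I|_p+i_1)$. Products of these classes give $\Lambda_1\to E$.

(d) Let $I$ be in $[n,d-2]$, and let $J$ be obtained by subtracting $n-1$ from each entry. Thus $J$ is in $[1,d-n-1]$. Choose $U_r\subseteq V''$ of dimension $j_r+1$, and put
\[x_J=Q^{U_1\oplus n\sigma}\cdots Q^{U_k\oplus n\sigma}u',\qquad v_J=Q^{U_1}\cdots Q^{U_k}v.\]
By Lemma \ref{lem:op}, the map $D_{2^k}^V(u')\to D_{2^k}^V(v)$ sends $x_J$ to $\rho^nv_J$, after both classes are multiplied by suitable powers of $\tau$. Passing to cofibers gives
\[A_n(|I|_p)\to\operatorname{cofiber}\big(D^V_{2^k}(u')\to D^V_{2^k}(v)\big)\to D^V_{2^k}(A).\]
One cell maps to $v_J$ in filtration $0$, with leading term $Q_Jv$. The other maps, in $\gr_{2^k}$, to the suspension of $x_J$, so its leading term is $Q_Iu$. Multiplying by powers of $v_J$ gives a map $K(A_n(|I|_p))\to E$. Its leading terms are the monomials $(Q_Iu)^\epsilon(Q_Jv)^m$ with $\epsilon\in\{0,1\}$ and $m\geq0$. Products of these maps give $\Theta\to E$.

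\smallskip\noindent\emph{Step 2. The product $\varphi\colon B(A)\otimes E_V(A')\to E$ is an underlying equivalence.}

Let $L'\subseteq L(u,v)$ be the restricted subalgebra generated by the $\ad_v^j\xi u$ and the $\ad_v^j[u,v]$. It is stable under $\ad_v$. It is stable under $\ad_u$ by induction on $j$, using
\[[u,\xi u]=0,\qquad[u,[u,v]]=[\xi u,v],\qquad[u,[v,x]]=[v,[u,x]]+[[u,v],x].\]
So $L'$ is an ideal, and the quotient is spanned by $u$ and the $\xi^rv$. Thus $\F_2u\oplus L(v)\oplus L(A')\to L(u,v)$ is onto. By the restricted Poincar\'e--Birkhoff--Witt theorem and the identity
\begin{equation}\label{eq:witt}
(1+u)(1-u-v)=(1-v)\Big(1-\frac{u^2+uv}{1-v}\Big),
\end{equation}
it is an isomorphism. Theorem \ref{thm:cohen} now gives
\begin{equation}\label{eq:W}
W_{d-1}(u)\otimes W_d(v)\otimes W_d(A')\cong W_d(u,v).
\end{equation}
The leading terms from $\Theta\otimes\Lambda_1$ form a basis of $W_{d-1}(u)\otimes W_{d-n}(v)$. Those from $\Lambda_2$ form a basis of $W_d(v)$ over $W_{d-n}(v)$. So $\gr\varphi$ is an underlying equivalence, and hence so is $\varphi$.

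\smallskip\noindent\emph{Step 3. A second model for $E$.}

To apply Lemma \ref{lem:shift} we need a bound on $P(E)$. Consider the closed subset $Z=Z_1\sqcup Z_2$ of $V$, where
\[Z_1=V'\times\{0\},\qquad Z_2=V_0\times\{0\}\times(-\infty,0).\]
For a closed subset $C$ of a manifold $N$, write $N|C$ for the homotopy cofiber of $N\setminus C\to N$. We have $V\setminus Z_1\simeq S^0$ and $(V\setminus Z_1)|Z_2\simeq S^{n\sigma}$, and $V|Z$ is the cofiber of the inclusion $S^0\to S^{n\sigma}$. So $(V|Z)\wedge u'$ is the filtered module $A$. Define
\[\Gamma=\bigoplus_k\big(\Conf_k(V)\,|\,\Conf_k(Z)\big)\wedge_{\Sigma_k}(u')^{\otimes k}.\]
The diagonal $\Conf_k(V)\to\Conf_k(V)\times V^k$ induces a map $\Gamma\to E$.

Filter $\Gamma$ by the open sets of configurations with at most $r$ points on $Z_1$. Then $\Gamma\to E$ is filtered. The normal bundles of $Z_1\cong V'$ and $Z_2\cong V''$ are $\R$ and $n\sigma$. By the tubular neighborhood theorem,
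\[\gr\Gamma\simeq E_{V'}(u)\otimes E_{V''}(v),\]
and this maps to $\gr E$ by the product of the inclusions. By \eqref{eq:W}, the product map
\[\chi\colon\Gamma\otimes\Lambda_2\otimes E_V(A')\to E\]
is therefore an underlying equivalence on the associated graded.

We compare the fixed series of the associated graded modules. Lemma \ref{lem:count} gives
\[F_V(v)=F_{V''}(v)P(\Lambda_2),\qquad F_V(u)=F_{V'}(u)F_V(Q^Vu).\]
Let $\lambda$ run over the basic words in $u,v$, and let $\lambda'$ run over the basic words in the cells of $A'$. Multiply \eqref{eq:witt} by $1-u$ and use Witt's identity. This shows that the $\lambda$ together with $Q^Vu$ have the same degrees and weights as the $\lambda'$ together with $u$ and $v$. By Lemma \ref{lem:bound} and Proposition \ref{prop:sphere}, the source of $\gr\chi$ has fixed series at most
\[F_{V'}(u)\,F_V(v)\prod_{\lambda'}F_V(\lambda')=\prod_\lambda F_V(\lambda)=P(\gr E).\]
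By Lemma \ref{lem:shift}, $\gr\chi$ is an equivalence, and so $\chi$ is an equivalence.

\smallskip\noindent\emph{Step 4. The fixed series of $\Gamma$.}

By the Thom isomorphism and Alexander duality, the homology of the geometric fixed points of $\Gamma$ is the compactly supported cohomology of the space of invariant unordered configurations in $Z$, suitably regraded. Split $Z$ into the closed set $Z_3=V_0\times\{0\}\times(-\infty,0]$ and its complement $V'\setminus V_0$. Stratify by the number of points in $Z_3$.

If this number is positive, translation in the last coordinate writes the stratum as a product with $[0,\infty)$. Its compactly supported cohomology then vanishes. So only configurations in $V'\setminus V_0$ contribute.

The group acts freely on $V'\setminus V_0$. The quotient is a union of cells $\R^{d-1-j}$ for $0\leq j<n$, and these have codimension $j+1$ in $V$. As in Lemma \ref{lem:bound}, $P(\Gamma)$ is at most the Poincar\'e series of
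\[\bigotimes_{j<n}W_{d-1-j}(\text{one class of dimension }p+j\text{ and weight }2).\]
This series is $P(\Lambda_1)$. Indeed, a sequence $I$ indexing a factor of $\Lambda_1$ corresponds to $j=i_1$ and the sequence $I'=(i_2-j,\dots,i_k-j)$ in $[0,d-2-j]$, and $|I'|_{p+j}=\frac12(|I|_p+i_1)$.

Since $P(\Theta)=1$, Step 3 gives $P(E)\leq P(B(A)\otimes E_V(A'))$. By Step 2 and Lemma \ref{lem:shift}, $\varphi$ is an equivalence.
\end{proof}

For spherical $M$, put $K(M)=\bigoplus_{m\geq0}M^{\otimes m}$. Give $X$ weight one. The \textbf{basic modules} of $X$ are the spherical and antipodal modules $Y_\nu$, with their weights, determined by
\begin{equation}\label{eq:basic}
\bigoplus_{m\geq0}\overline X^{\otimes m}\simeq\bigotimes_\nu K(\overline Y_\nu).
\end{equation}
They are found one weight at a time from \eqref{eq:tensor}, since a factor $K(\overline Y)$ of weight $w$ is $H\oplus\overline Y$ in weights up to $w$. This shows that they are unique. Their existence is part of the next theorem. Those of weight one are the summands of $X$.

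\begin{thm}[Decomposition Theorem]\label{thm:main}
Let $V=\R^a\oplus\sigma^b$ with $a,b\geq1$. Let $X$ be a finite based $G$-CW complex such that every antipodal summand of $H\wedge X$ has length at most $b$. This holds whenever $\dim X<b$. Then $H\wedge X$ has basic modules $Y_\nu$, and
\[H\wedge(C_VX)_+\simeq\bigotimes_\nu B(Y_\nu).\]
If $X$ and $X^G$ are connected, this is $H\wedge(\Omega^V\Sigma^VX)_+$.
\end{thm}

\begin{proof}
A summand $A_n(p)$ has underlying homology in dimensions $p$ and $p+n-1$, so $n\leq\dim X+1$. This justifies the remark about $\dim X<b$.

By \eqref{eq:snaith}, we must decompose $E_V(H\wedge X)$. Split off an indecomposable summand $Y$ of least weight by Lemma \ref{lem:hm}. If $Y$ is spherical, then $E_V(Y)\simeq B(Y)$ by Proposition \ref{prop:sphere}. If it is antipodal, then $E_V(Y)\simeq B(Y)\otimes E_V(Y')$ by Theorem \ref{thm:antipodal}.

Repeat this on the remaining free algebras. Each step removes one generating summand and creates new ones only in higher weights, so the process stops in each weight. By \eqref{eq:tensor}, no new lengths appear.

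It remains to see that the modules removed satisfy \eqref{eq:basic}. Work with power series in the weight, over the ring with basis the indecomposable geometric modules. The left side of \eqref{eq:basic} is $(1-\overline X)^{-1}$. The step given by Lemma \ref{lem:hm} corresponds to
\[1-\overline Y-\overline X=(1-\overline Y)\big(1-\overline X(1-\overline Y)^{-1}\big).\]
For antipodal $A$ with cells $u$ and $v$, we have $\overline A^2=\overline A(\overline u+\overline v)$ and $K(\overline A)=1+\overline A(1-\overline v)^{-1}$. Hence
\[(1-\overline A)K(\overline A)=1-\overline A\,\overline u\,(1-\overline v)^{-1}=1-\overline{A'}.\]
This corresponds to the step given by Theorem \ref{thm:antipodal}. So the same process factors $(1-\overline X)^{-1}$ as $\prod K(\overline Y_\nu)$.
\end{proof}

\section{Infinite Loop Spaces and Examples}\label{sec:examples}

Let $Q_GX$ be the colimit of the spaces $\Omega^V\Sigma^VX$ over a complete universe. Here no condition on the torsion of $X$ is needed, and the answer is simpler. Define $Q_i$ on degrees using the infinite lists $2f,2f+1,\dots$ and $p,p+1,\dots$, and put
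\begin{align*}
B_\infty(M(y))&=\bigotimes_{I\text{ in }[0,\infty)}\Lambda(Q_I(y)),\\
B_\infty(A_n(p))&=\bigotimes_{I\text{ in }[n,\infty)}K\big(A_n(|I|_p)\big)\otimes\bigotimes_{\substack{I\text{ in }[0,\infty)\\ \ell(I)\geq1,\ i_1<n}}\Lambda\big(|I|_p\,;\tfrac12(|I|_p+i_1)\big).
\end{align*}

\begin{thm}\label{thm:infinite}
Let $X$ be any finite based $G$-CW complex with $X$ and $X^G$ connected. Write $H\wedge X\simeq Y_1\oplus\dots\oplus Y_r$ as in Theorem \ref{thm:structure}. Then
\[H\wedge(Q_GX)_+\simeq B_\infty(Y_1)\otimes\dots\otimes B_\infty(Y_r).\]
\end{thm}

\begin{proof}
The left side is $E_\infty=\operatorname{colim}_mE_{V_m}(H\wedge X)$, where $V_m=\R^m\oplus\sigma^m$. Each factor on the right was mapped into $E_{V_m}(H\wedge X)$ above, for $m$ large. Fix one such map for each factor and push it forward to larger $m$. This preserves degrees and leading terms, so these choices may be used in the proofs above. Their product is a map $\varphi$ from the right side to $E_\infty$.

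Fix a weight $k$ and an integer $c$. All dimensions and fixed dimensions of generators are nonnegative, and $Q_i(p;f)$ has fixed dimension at least $\min(2f,p)+\lfloor i/2\rfloor$. Consider the generators in Theorem \ref{thm:main} which come from basic modules of weight greater than one, or from some $\Lambda_2$, or from a sequence with a large entry. For large $m$ all of these have dimension greater than $c$, and the spherical ones also have fixed dimension greater than $c$. So in weight $k$ and through dimension $c$, the source of $\varphi$ agrees with the decomposition for $V_m$, both on underlying spectra and on geometric fixed points.

For large $m$, the map from $D_k^{V_m}X$ to the colimit is $(c+1)$-connected on underlying spaces and on fixed sets. This holds because the nonempty fixed sets of subgroups of $G\times\Sigma_k$ in $\Conf_k(V_m)$ become highly connected. Since $c$ is arbitrary, $\varphi$ is an equivalence.
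\end{proof}

By \eqref{eq:tensor}, the lengths of the antipodal summands in Theorems \ref{thm:main} and \ref{thm:infinite} are exactly the lengths that occur for $X$. Looping therefore creates no higher $\rho$-torsion in these cases. It does create free summands, even when the reduced homology of $X$ is all torsion.

For example, for $n\leq b$ the weight two part of Theorem \ref{thm:antipodal} reads
\[D_2^VA_n(p)\simeq\bigoplus_{i=0}^{n-1}M(2p+i;p+i)\oplus\bigoplus_{j=b-n}^{b-1}M(y_j)\oplus\bigoplus_{i=n-1}^{d-1}A_n(2p+i).\]
As a check, take $n=1$ and $p=0$. Directly, $D_2^V(G_+)$ is the wedge of $G_+\wedge\bP(V)_+$ and $S(V\otimes\sigma)_+$. The first gives the $d$ antipodal summands. The second gives $M(0;0)\oplus M(d-1;b-1)$, as predicted.

For every $V$, Theorem \ref{thm:structure} and \eqref{eq:snaith} show that the module $H_{*,*}(X)$ of a finite complex determines the module $H_{*,*}(C_VX)$ up to isomorphism. Unlike Cohen's theorem, this does not extend to maps, even if homology is given its values in Mackey functors.

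\begin{prop}\label{prop:functor}
Suppose $V^G\neq0$. There is a finite complex $X$, with $X$ and $X^G$ connected, and a self-map which induces the identity on $H_{*,*}(X)$ and on underlying mod 2 homology, but not on $H_{*,*}(\Omega^V\Sigma^VX)$.
\end{prop}

\begin{proof}
Let $g$ be the cubing map of the circle $S(2\sigma)$. It is equivariant, and it induces an equivalence of $A_2(0)$ by Lemma \ref{lem:shift}. Each equivariant and each underlying homology group of this circle has order at most two, so $g$ acts as the identity on all of them.

Let $X=X_1\vee X_2$, with each $X_i=\Sigma S(2\sigma)_+$, and take the map $g\vee1$. Since $S(V)$ has a fixed point, $X_1\wedge X_2$ is a retract of $D_2^VX$, compatibly with this map. By \eqref{eq:snaith}, it suffices to show that $g\times1$ acts nontrivially on
\[H_{1,0}\big(S(2\sigma)\times S(2\sigma)\big)=H_1\big((S^1\times S^1)/\pm1;\F_2\big).\]
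In angular coordinates, the lattice of this torus has basis $e_1=(\pi,\pi)$ and $e_2=(0,2\pi)$. The map sends $e_1$ to $(3\pi,\pi)=3e_1-e_2$, which differs from $e_1$ modulo $2$.
\end{proof}

The hypothesis on lengths in Theorem \ref{thm:main} cannot simply be dropped. For $V=\R^a$, the space $D_2^V(G_+)$ has $S(a\sigma)_+$ as a wedge summand, so torsion of length one produces torsion of length $a$. Finding all the lengths that arise when $n>b$ remains open, as does the multiplicative structure in the presence of torsion.

\begin{thebibliography}{DHM24}

\bibitem[BW18]{BW} M.~Behrens and D.~Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[BH20]{BH} A.~Blumberg and M.~Hill, \emph{$G$-symmetric monoidal categories of modules over equivariant commutative ring spectra}, Tunisian J. Math. 2 (2020).

\bibitem[BCT89]{BCT} C.-F.~B\"odigheimer, F.~Cohen and L.~Taylor, \emph{On the homology of configuration spaces}, Topology 28 (1989).

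\bibitem[Coh76]{Cohen} F.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[CMN79]{CMN} F.~Cohen, J.~Moore and J.~Neisendorfer, \emph{Torsion in homotopy groups}, Ann. of Math. 109 (1979).

\bibitem[DH24]{DH} D.~Dugger and C.~Hazel, \emph{$RO(G)$-graded Bredon cohomology of Euclidean configuration spaces}, arXiv:2401.04826.

\bibitem[DHM24]{DHM} D.~Dugger, C.~Hazel and C.~May, \emph{Equivariant $\underline{\Z/\ell}$-modules for the cyclic group $C_2$}, J. Pure Appl. Algebra 228 (2024).

\bibitem[GM17]{GM} B.~Guillou and J.~P.~May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Hil22]{Hill} M.~Hill, \emph{On the algebras over equivariant little disks}, J. Pure Appl. Algebra 226 (2022).

\bibitem[HHR16]{HHR} M.~Hill, M.~Hopkins and D.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

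\bibitem[HM20]{HM} E.~Hogle and C.~May, \emph{The freeness theorem for equivariant cohomology of $\mathrm{Rep}(C_2)$-complexes}, Topology Appl. 285 (2020).

\bibitem[Kro10]{Kronholm} W.~Kronholm, \emph{A freeness theorem for $RO(\Z/2)$-graded cohomology}, Topology Appl. 157 (2010).

\bibitem[May20]{CMay} C.~May, \emph{A structure theorem for $RO(C_2)$-graded Bredon cohomology}, Algebr. Geom. Topol. 20 (2020).

\bibitem[May]{JPMay} J.~P.~May, \emph{An equivariant result and an equivariant question}, lecture abstract, Fields Institute.

\bibitem[RS00]{RS} C.~Rourke and B.~Sanderson, \emph{Equivariant configuration spaces}, J. London Math. Soc. 62 (2000).

\bibitem[Wil19]{Wilson} D.~Wilson, \emph{$C_2$-equivariant homology operations: results and formulas}, arXiv:1905.00058.

\end{thebibliography}

\end{document}
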